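\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{Disconnected intervals in higher Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{06A07, 18N30, 52C22, 52B05}
\keywords{augmented directed complexes, expansions, higher Bruhat orders,
higher Stasheff--Tamari orders, orientals, zonotopal tilings}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{paragr}[theorem]{}

\newcommand\ndef\emph
\newcommand\st{{\ast}}
\newcommand\lo{{\bot}}
\newcommand\hi{{\top}}
\newcommand\e\varepsilon
\newcommand\Inv{\operatorname{Inv}}
\newcommand\id{\mathrm{id}}
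\newcommand\smp[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Reiner conjectured that an interval of the higher Bruhat order $B(n,d)$ has
a contractible proper part unless it consists of the refinements of a
zonotopal subdivision. We disprove this conjecture: for all $d \ge 4$ and
$n \ge d+6$, some interval which is not of this form has a disconnected
proper part. We also disprove the corresponding conjecture of Edelman,
Rambau and Reiner for the higher Stasheff--Tamari orders. The proof treats
tilings as positive chains, and uses the linear form of an expansion on a
strict $\omega$-category to produce two sequences of flips, with the same
endpoints, that cannot be deformed into one another.
\end{abstract}

\maketitle

\section*{Introduction}

The \ndef{higher Bruhat order} $B(n,d)$ of Manin and Schechtman~\cite{MS} is
the set of fine zonotopal tilings of the $d$-dimensional cyclic zonotope
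with $n$ zones, ordered by increasing flips. For $d = 1$, it is the weak
order on permutations. Kapranov and Voevodsky~\cite{KV} identified these
tilings with cells of the free $\omega$-category on the $n$-cube. Replacing
cubes by Street's orientals, one obtains the triangulations of the cyclic
$d$-polytope with $n$ vertices, whose flips generate the (first)
\ndef{higher Stasheff--Tamari order} $S(n,d)$ \cite{KV,ER}.

An interval of $B(n,d)$ is \ndef{facial} if it consists of the tilings
refining a given zonotopal subdivision. By a theorem of
Rambau~\cite{RamSusp}, the proper part of such an interval has the homotopy
type of a sphere. Reiner~\cite{Rei} conjectured that the proper part of any
other interval is contractible. For $d = 1$, this is a theorem of
Bj\"orner~\cite{Bjo}. McConville~\cite{McC} proved the case $d = 2$, and
Poliakova~\cite{Pol} recently proved the case $n - d = 3$. The same
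statement for $S(n,d)$, with polytopal subdivisions, was proposed by
Edelman, Rambau and Reiner~\cite{ERR}, who established it for $d \le 3$. We
refer to \cite{RR} for a survey.

\medskip

We show in this paper that both conjectures are false. \emph{The poset
$B(n,d)$, for $d \ge 4$ and $n \ge d+6$, and the poset $S(n,d)$, for
$d \ge 13$ and $n \ge d+7$, contain a non-facial interval whose proper part
has at least two connected components} (Theorem~\ref{thm:main}).

The method comes from the work of Ara, Lafont and M\'etayer on
orientals~\cite{ALM}. They build orientals from \ndef{expansions}, a notion
due to Burroni and, independently, to Ara and Maltsiniotis~\cite{AM}. An
expansion is a directed homotopy that makes an object initial in every
dimension. They then identify what they have built by looking only at
linearized sources and targets, by means of Steiner's theory~\cite{Ste}.

Here is how we use these two tools. After linearization, a sequence of flips
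from a tiling $x$ to a tiling $y$ becomes a positive chain with boundary
$y-x$, which we call an \ndef{arrow}. Arrows are themselves related by
flips, and so form a graph $G(x,y)$. To refute the conjectures, it is enough
to find such a graph which is disconnected. Our starting point is a variant
of Ziegler's example~\cite{Zie} of two incomparable elements of $B(8,3)$
with nested inversion sets. We enclose these two tilings between two lower
bounds and two upper bounds, in such a way that no zigzag of flips joins
them within the bounds. We then add two coordinates to the cube and encode
the four bounds in a pair of elements $U, V$ of $B(10,4)$. The difficulty is
to extend each of the two tilings to an arrow from $U$ to $V$. This requires
four higher cells, and these are supplied by an expansion of the cube and
its mirror images.

\medskip

Section~\ref{sec:basic} translates the standard facts on tilings into the
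language of chains. Section~\ref{sec:exp} introduces the expansions of the
cube and the extremal arrows that they define. Section~\ref{sec:example}
constructs $U$ and $V$. In Section~\ref{sec:intervals}, we use expansions
once more to carry the example to larger cubes and to orientals, and we
deduce the main theorem.

\section{Basic notions on higher Bruhat orders}\label{sec:basic}

This section fixes our notation and states the results that we take from the
literature.

\subsection{Cubes and simplices}

\begin{paragr}
We write $Q_n$ for the chain complex of the $n$-cube. Its basis in degree
$k$ consists of the words of length $n$ in the letters $0$, $1$, $\st$
having $k$ stars. The letters $0$ and $1$ are called \ndef{digits}.
Concatenation of words is extended bilinearly, and the differential is given
by
\[
\partial(0w) = 0\,\partial w, \qquad
\partial(1w) = 1\,\partial w, \qquad
\partial(\st w) = 1w - 0w - \st\,\partial w.
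\]
We write $O_n$ for the chain complex of the $n$-simplex, that is, for the
linearization of the $n$-th oriental. Its basis in degree $k$ consists of
the $\smp{v_0, \dots, v_k}$ with $0 \le v_0 < \dots < v_k \le n$, and its
differential is the usual alternating sum.

In both cases, basis elements are called \ndef{faces}. We denote by $e$ the
linear form equal to $1$ on vertices and to $0$ on all other faces. From now
on, $K$ and $K'$ stand for complexes of one of these two kinds. The
subcomplex generated by a face of $K$ is again of the same kind.
\end{paragr}

\begin{paragr}\label{par:loopfree}
A chain is \ndef{positive} if all its coefficients are nonnegative. We say
that $x$ \ndef{contains} $y$ if $x - y$ is positive. For a face $\sigma$, we
write $\partial\sigma = \partial^+\sigma - \partial^-\sigma$, where the two
terms are positive and have disjoint supports.

The complex $K$ is \ndef{strongly loop-free} \cite[Examples 3.8
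and~3.10]{Ste}: there is a partial order on its faces in which each $\sigma$
comes after the faces occurring in $\partial^-\sigma$ and before those
occurring in $\partial^+\sigma$.
\end{paragr}

\begin{definition}[arrows]
Let $x$ and $y$ be chains of degree $d$ in $K$.
\begin{itemize}
\item An \ndef{arrow} $g : x \to y$ is a positive chain of degree $d+1$ such
that $\partial g = y - x$. We write $x \le y$ if there is such an arrow.
\item The \ndef{graph of arrows} $G(x,y)$ has the arrows $x \to y$ as
vertices. Two of them are adjacent if their difference is
$\pm\partial\sigma$ for some face $\sigma$ of degree $d+2$.
\end{itemize}
\end{definition}

Arrows compose by addition. Since they are chains, they can in turn be
compared by the relation $\le$.

\subsection{Tilings as positive chains}

\begin{paragr}\label{par:facts}
Let $0 \le d \le n$. The $n$-cube projects onto the cyclic zonotope
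$Z(n,d)$, and the $n$-simplex projects onto the cyclic polytope $C(n+1,d)$.
We identify a fine zonotopal tiling of the former, or a triangulation of the
latter, with the sum of the corresponding faces of degree $d$. We call these
chains \ndef{tilings} and we write $B_d(K)$ for their set. In particular,
$B_0(K)$ is the set of vertices.

The following facts are classical. See \cite{MS,KV,Tho} for cubes,
\cite{ER} and \cite[Theorem~1.1]{Ram} for simplices, and \cite{Wil} for an
account of both settings.
\begin{enumerate}
\item If $x \in B_d(K)$ contains $\partial^-\sigma$, where $\sigma$ is a
face of degree $d+1$, then $x + \partial\sigma$ belongs to $B_d(K)$. The
arrow $\sigma : x \to x + \partial\sigma$ is called a \ndef{flip}.
\item Flips generate a partial order on $B_d(K)$, with a least element
$\lo_d$ and a greatest element $\hi_d$. For $d \ge 1$, flips are the
covering relations of this order.
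\item For $d < n$, the elements of $B_{d+1}(K)$ are exactly the sums of the
sequences of flips from $\lo_d$ to $\hi_d$.
\end{enumerate}
With our signs, $B_d(Q_n)$ and $B_d(O_n)$ are the posets $B(n,d)$ and
$S(n+1,d)$ if $d$ is even, and their opposites if $d$ is odd. This reversal
has no effect on the statements to be proved.
\end{paragr}

\begin{proposition}\label{prop:linear}
Let $x \in B_d(K)$, let $y$ be a positive chain and let $g : x \to y$ be an
arrow. Then $g$ is the sum of a sequence of flips from $x$ to $y$. In
particular:
\begin{enumerate}
\item $y$ belongs to $B_d(K)$;
\item the order of $B_d(K)$ is the relation $\le$;
\item for $d < n$, the set $B_{d+1}(K)$ is the set of arrows
$\lo_d \to \hi_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $g \neq 0$, and let $\sigma$ be minimal in the support of $g$ for
the order of paragraph~\ref{par:loopfree}. A face occurring in
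$\partial^-\sigma$ occurs in no $\partial^+\sigma'$ with $\sigma'$ in this
support. Its coefficient in $\partial g = y - x$ is therefore negative, so
that it occurs in $x$. Hence $\sigma$ is a flip with source $x$. We conclude
by induction, using the arrow $g - \sigma : x + \partial\sigma \to y$.
\end{proof}

\begin{paragr}\label{par:extreme}
The extreme tilings are the two halves of the boundary of the cyclic
zonotope, or polytope, of dimension $d+1$. They are described by the usual
evenness criteria.
\begin{itemize}
\item In $Q_n$, the chain $\lo_d$ is the sum of the words with $d$ stars in
which each digit is the parity of the number of stars to its left. The chain
$\hi_d$ is obtained by exchanging $0$ and $1$.
\item In $O_n$, the \ndef{lower triangulation} $\ell_d$ is the sum of the
faces $\sigma$ of degree $d$ such that each vertex outside $\sigma$ is less
than an even number of vertices of $\sigma$. It is $\lo_d$ if $d$ is even
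and $\hi_d$ if $d$ is odd.
\end{itemize}
\end{paragr}

\subsection{Inversion sets}

\begin{paragr}\label{par:inv}
Let $J \subset [1,n]$. The \ndef{restriction} $w|_J$ of a word $w$ is
obtained by deleting the letters at positions outside $J$ if they are all
digits, and is zero otherwise. Restriction is a chain map
$Q_n \to Q_{|J|}$ preserving positivity. For $|J| \ge d$, it preserves the
extreme tilings up to degree $d$, and hence sends $B_d(Q_n)$ to
$B_d(Q_{|J|})$.

As $B_d(Q_{d+1}) = \{\lo_d, \hi_d\}$, we may define the \ndef{inversion set}
of $x \in B_d(Q_n)$ by
\[
\Inv(x) = \{ J \subset [1,n] \mid |J| = d+1 \text{ and } x|_J = \hi_d \}.
\]
If $x \le y$, then $\Inv(x) \subset \Inv(y)$. If $y - x = \pm\partial\sigma$
for a face $\sigma$, then $\Inv(x)$ and $\Inv(y)$ differ by a single
element, namely the set of positions of the stars of $\sigma$.
\end{paragr}

\begin{paragr}
The \ndef{packet} of a $(d{+}2)$-subset of $[1,n]$ is the list of its
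$(d{+}1)$-subsets in lexicographic order. A set of $(d{+}1)$-subsets is
\ndef{consistent} if it meets every packet in an initial or a final segment.
This condition is invariant under complementation, so that the next result
does not depend on sign conventions.
\end{paragr}

\begin{theorem}[Ziegler]\label{thm:Ziegler}
The map $\Inv$ is a bijection from $B_d(Q_n)$ to the set of consistent sets
of $(d{+}1)$-subsets of $[1,n]$.
\end{theorem}

\begin{proof}
See \cite[Theorem 4.1]{Zie}, and \cite[Theorem 2.1]{Tho} for the translation
in terms of faces of the cube.
\end{proof}

\section{Extremal arrows from expansions}\label{sec:exp}

\subsection{An expansion of the cube}

\begin{paragr}
An expansion of origin $o$, in the sense of \cite{ALM}, assigns to each cell
a cell of the next dimension. Its linearization is a map $\xi$ of degree
$1$, preserving positive chains, such that
\begin{equation}\label{eq:exp}
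\partial\xi x + \xi\partial x = x - e(x)\,o, \qquad
\xi\xi = 0, \qquad \xi o = 0.
\end{equation}
We call any such map a \ndef{linear expansion}. Only this linear form will
be needed.
\end{paragr}

\begin{paragr}
For a word $w = w_1 \cdots w_n$, we set
\[
\xi^0 w = \sum_i 0^{i-1}\,\st\,w_{i+1} \cdots w_n,
\]
where $i$ ranges over the positions of the letters $1$ that have no star to
their left. Equivalently,
\[
\xi^0(0w) = 0\,\xi^0 w, \qquad
\xi^0(1w) = \st w + 0\,\xi^0 w, \qquad
\xi^0(\st w) = 0.
\]
\end{paragr}

\begin{lemma}\label{lem:exp}
The map $\xi^0$ is a linear expansion of $Q_n$ of origin $0^n$. Moreover,
$\xi^0\lo_d = 0$ for $d \le n$, and $\xi^0\hi_d = \lo_{d+1}$ for $d < n$.
\end{lemma}

\begin{proof}
Set $D = \partial\xi^0 + \xi^0\partial$. The recursive formulas give
\[
D(0w) = 0\,Dw, \qquad D(1w) = 1w - 0w + 0\,Dw, \qquad D(\st w) = \st w,
\]
and the first identity of \eqref{eq:exp} follows by induction on $n$. The
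map $\xi^0$ vanishes on the words in which every letter $1$ has a star to
its left. This applies to $0^n$, to the words occurring in $\xi^0 w$ and to
those occurring in $\lo_d$. Finally, each word of $\lo_{d+1}$ arises from
exactly one word of $\hi_d$, obtained by replacing its first star and all
earlier letters by $1$, and no other word arises from $\hi_d$.
\end{proof}

\subsection{Four extremal arrows}

\begin{paragr}
Let $\tau$ be the map exchanging the digits $0$ and $1$, and let $\rho$ be
the map reversing words. On chains of degree $k$, we have
\[
\partial\tau = -\tau\partial, \qquad
\partial\rho = (-1)^{k-1}\rho\,\partial.
\]
The map $\tau$ exchanges $\lo_k$ and $\hi_k$. The map $\rho$ exchanges them
if $k$ is odd and fixes them if $k$ is even. Both maps thus preserve
tilings. We define three mirror images of $\xi^0$:
\[
\xi^1 = \tau\xi^0\tau, \qquad
\zeta^0 = \rho\,\xi^0\rho, \qquad
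\zeta^1 = \tau\zeta^0\tau.
\]
\end{paragr}

\begin{proposition}\label{prop:extremal}
Let $d$ be odd and let $x \in B_d(Q_n)$. For the relation $\le$,
\begin{itemize}
\item $\xi^0 x$ is the least arrow $\lo_d \to x$, and $\zeta^1 x$ is the
greatest one;
\item $\zeta^0 x$ is the least arrow $x \to \hi_d$, and $\xi^1 x$ is the
greatest one.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exp}, we have
\[
\partial\xi^0 x = x - \xi^0(\hi_{d-1} - \lo_{d-1}) = x - \lo_d,
\]
and, for any arrow $g : \lo_d \to x$,
\[
\partial\xi^0 g = g - \xi^0(x - \lo_d) = g - \xi^0 x.
\]
This proves the assertion on $\xi^0$. The other ones follow by symmetry.
Indeed, $\tau$ reverses all arrows, while $\rho$ reverses the arrows between
chains of degree $d$ and preserves those between chains of degree $d+1$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $x$ be a positive chain of $Q_n$, let $\e$ be a digit and let
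$0 \le k \le n$. Then
\[
\xi^\e x \text{ contains } \e^k\,\xi^\e(x|_{[k+1,n]}), \qquad
\zeta^\e x \text{ contains } \zeta^\e(x|_{[1,n-k]})\,\e^k.
\]
\end{lemma}

\begin{proof}
The terms with $i > k$ in the definition of $\xi^0 w$ add up to
$0^k\,\xi^0(w|_{[k+1,n]})$. The other cases are obtained by applying $\tau$
and $\rho$.
\end{proof}

\section{A disconnected graph of arrows}\label{sec:example}

In this section, subsets of $[1,8]$ are written as strings, and we set
$L = [1,6]$ and $R = [3,8]$.

\subsection{Two tilings}

The configuration below is adapted from the example by which
Ziegler~\cite{Zie} showed that $B(8,3)$ is not ordered by inclusion of
inversion sets.

\begin{lemma}\label{lem:cycle}
Let $c \in B_3(Q_8)$. Suppose that
\[
1234,\ 5678 \in \Inv(c), \qquad
1245,\ 1256,\ 3478,\ 4578 \notin \Inv(c).
\]
Then either all or none of the six sets
\[
1248, \quad 1258, \quad 1568, \quad 1578, \quad 1478, \quad 1348
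\]
belong to $\Inv(c)$.
\end{lemma}

\begin{proof}
In each of the following packets, the hypothesis on the underlined term
tells which kind of segment $\Inv(c)$ cuts out. This gives the implication
between memberships in the last column.
\[
\begin{array}{ccccc@{\qquad}l@{\qquad}l}
\underline{1245} & 1248 & 1258 & 1458 & 2458
  & \text{final} & 1248 \Rightarrow 1258 \\
\underline{1256} & 1258 & 1268 & 1568 & 2568
  & \text{final} & 1258 \Rightarrow 1568 \\
1567 & 1568 & 1578 & 1678 & \underline{5678}
  & \text{final} & 1568 \Rightarrow 1578 \\
1457 & 1458 & 1478 & 1578 & \underline{4578}
  & \text{initial} & 1578 \Rightarrow 1478 \\
1347 & 1348 & 1378 & 1478 & \underline{3478}
  & \text{initial} & 1478 \Rightarrow 1348 \\
\underline{1234} & 1238 & 1248 & 1348 & 2348
  & \text{initial} & 1348 \Rightarrow 1248
\end{array}
\]
These implications form a cycle.
\end{proof}

\begin{paragr}
Consider the set
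\[
X = \{1234, 1356, 1456, 2356, 2456, 3456, 3457, 3458, 3467, 3468, 5678\},
\]
and let $Y$ be the set of the $4$-subsets of $[1,8]$ contained neither in
$L$ nor in $R$. The six sets in the conclusion of Lemma~\ref{lem:cycle}
belong to $Y$, whereas those in its hypothesis do not.
\end{paragr}

\begin{lemma}
The sets $X$ and $X \cup Y$ are consistent.
\end{lemma}

\begin{proof}
Let $P$ be a $5$-subset of $[1,8]$. If $P \subset L$, both sets meet its
packet as follows, a sign $+$ denoting membership:
\[
\begin{array}{l@{\qquad}l}
P = 12345,\ 12346 & (+,-,-,-,-), \\
P = 12356,\ 12456 & (-,-,-,+,+), \\
P = 13456,\ 23456 & (-,-,+,+,+).
\end{array}
\]
The case $P \subset R$ follows, as $X$ and $Y$ are invariant under
$i \mapsto 9-i$.

In the remaining case, $\min P \le 2$ and $\max P \ge 7$, so that the three
middle terms of the packet belong to $Y$. Consistency can then fail only if
both extreme terms lie outside $Y$, and either both or none of them belong
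to $X$. If they lie outside $Y$, they are of the form $\{i\} \cup T$ and
$T \cup \{j\}$, with $i \le 2$, $T \subset [3,6]$ and $j \ge 7$. The first
one belongs to $X$ exactly for $T = 356, 456$, and the second one exactly
for $T = 345, 346$. So exactly one of them belongs to $X$.
\end{proof}

\begin{paragr}
We write $c_-$ and $c_+$ for the elements of $B_3(Q_8)$ with inversion sets
$X$ and $X \cup Y$. By Theorem~\ref{thm:Ziegler}, they have the same
restriction $c_L$ to $L$ and the same restriction $c_R$ to $R$.
\end{paragr}

\subsection{Four bounds}

\begin{paragr}\label{par:bounds}
We define four positive chains of degree $4$ in $Q_8$,
\[
\alpha = 0000\st\st\st\st, \qquad
\beta = \st\st\st\st 1111, \qquad
\alpha' = 11\,\xi^1(c_R), \qquad
\beta' = \zeta^0(c_L)\,00,
\]
and four chains of degree $3$,
\[
a = \lo_3 + \partial\alpha, \qquad
b = \lo_3 + \partial\beta, \qquad
a' = \hi_3 - \partial\alpha', \qquad
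b' = \hi_3 - \partial\beta'.
\]
If we indicate the length of words by a superscript, then
\begin{align*}
a &= \lo_3^8 - 0000\,\lo_3^4 + 0000\,\hi_3^4, &
a' &= \hi_3^8 - 11\,\hi_3^6 + 11\,c_R, \\
b &= \lo_3^8 - \lo_3^4\,1111 + \hi_3^4\,1111, &
b' &= \hi_3^8 - \hi_3^6\,00 + c_L\,00.
\end{align*}
In each formula, the first term contains the subtracted one, by
paragraph~\ref{par:extreme}. The four chains are thus positive. Their
boundary is $\hi_2 - \lo_2$, so that they belong to $B_3(Q_8)$.

Restricting these formulas gives $a'|_R = c_R$ and $b'|_L = c_L$, as well as
\begin{equation}\label{eq:bounds}
\begin{aligned}
5678 &\in \Inv(a), &\qquad 3478,\ 4578 &\notin \Inv(a'), \\
1234 &\in \Inv(b), &\qquad 1245,\ 1256 &\notin \Inv(b').
\end{aligned}
\end{equation}
Moreover, $\alpha'|_{1234}$ and $\beta'|_{5678}$ vanish, so that
$1234 \in \Inv(a')$ and $5678 \in \Inv(b')$.
\end{paragr}

\begin{lemma}\label{lem:arrows}
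Let $c$ be $c_-$ or $c_+$. The following formulas define arrows:
\begin{align*}
p &= \xi^0 c - \alpha : a \to c, &
p' &= \xi^1 c - \alpha' : c \to a', &
\gamma &= \xi^0 b' - \alpha : a \to b', \\
q &= \zeta^1 c - \beta : b \to c, &
q' &= \zeta^0 c - \beta' : c \to b', &
\gamma' &= \zeta^1 a' - \beta : b \to a'.
\end{align*}
\end{lemma}

\begin{proof}
The boundaries are given by Proposition~\ref{prop:extremal}. The chains $p'$
and $q'$ are positive by Lemma~\ref{lem:ends} with $k = 2$. The other four
are positive by the same lemma with $k = 4$. Indeed, $5678$ is an inversion
of $c$ and of $b'$, the set $1234$ is an inversion of $c$ and of $a'$, and
$\xi^0\hi_3 = \zeta^1\hi_3 = \st\st\st\st$ in $Q_4$.
\end{proof}

Note that $\gamma$ and $\gamma'$ do not depend on the choice of $c$.

\subsection{A double cylinder}

\begin{paragr}
A chain $Z$ of $Q_{10}$ can be written uniquely as $\sum i\,Z_{ij}\,j$,
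where $i$ and $j$ are letters and the $Z_{ij}$ are chains of $Q_8$. We
display it as a matrix, whose rows $i$ and columns $j$ are listed in the
order $0, \st, 1$, and we call $Z_{\st\st}$ its \ndef{core}. If $Z$ has
degree $k$ and $\eta = (-1)^{k-1}$, then
\begin{equation}\label{eq:matrix}
\partial Z =
\begin{pmatrix}
\partial Z_{00} - Z_{\st 0} - \eta Z_{0\st} &
\partial Z_{0\st} - Z_{\st\st} &
\partial Z_{01} - Z_{\st 1} + \eta Z_{0\st} \\
-\partial Z_{\st 0} - \eta Z_{\st\st} &
-\partial Z_{\st\st} &
-\partial Z_{\st 1} + \eta Z_{\st\st} \\
\partial Z_{10} + Z_{\st 0} - \eta Z_{1\st} &
\partial Z_{1\st} + Z_{\st\st} &
\partial Z_{11} + Z_{\st 1} + \eta Z_{1\st}
\end{pmatrix}.
\end{equation}
We define two positive chains of degree $4$ in $Q_{10}$ by
\[
U =
\begin{pmatrix}
\gamma & a & \alpha \\
b' & \hi_2 & 0 \\
\beta' & 0 & 0
\end{pmatrix},
\qquad
V =
\begin{pmatrix}
0 & 0 & \beta \\
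0 & \lo_2 & b \\
\alpha' & a' & \gamma'
\end{pmatrix}.
\]
\end{paragr}

\begin{proposition}\label{prop:lift}
The chains $U$ and $V$ belong to $B_4(Q_{10})$, and each of $c_-$ and $c_+$
is the core of an arrow $U \to V$.
\end{proposition}

\begin{proof}
Formula~\eqref{eq:matrix} with $\eta = -1$ gives
\[
\partial U =
\begin{pmatrix}
0 & 0 & 0 \\
\lo_2 & \lo_1 & 0 \\
\hi_3 & \hi_2 & 0
\end{pmatrix}
-
\begin{pmatrix}
0 & \lo_2 & \lo_3 \\
0 & \hi_1 & \hi_2 \\
0 & 0 & 0
\end{pmatrix}.
\]
By paragraph~\ref{par:extreme}, this is the chain $\hi_3 - \lo_3$ of
$Q_{10}$. Hence $U$ is a tiling by Proposition~\ref{prop:linear}.

Let $c$ be $c_-$ or $c_+$, and consider the arrows of
Lemma~\ref{lem:arrows}. Proposition~\ref{prop:extremal} yields four positive
chains of degree $5$:
\[
\begin{array}{l@{\qquad}l}
r_{00} : \alpha + \gamma \to \alpha + p + q', &
  \text{as $\alpha + \gamma = \xi^0 b'$ is the least arrow $\lo_3 \to b'$,}
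  \\[2pt]
r_{01} : \alpha + p \to \beta + q, &
  \text{as $\alpha + p = \xi^0 c$ is the least arrow $\lo_3 \to c$,}
  \\[2pt]
r_{10} : q' + \beta' \to p' + \alpha', &
  \text{as $p' + \alpha' = \xi^1 c$ is the greatest arrow $c \to \hi_3$,}
  \\[2pt]
r_{11} : \beta + q + p' \to \beta + \gamma', &
  \text{as $\beta + \gamma' = \zeta^1 a'$ is the greatest arrow
  $\lo_3 \to a'$.}
\end{array}
\]
We assemble them into a positive chain $Z$ of degree $5$, and we compute its
boundary by formula~\eqref{eq:matrix} with $\eta = 1$:
\[
Z =
\begin{pmatrix}
r_{00} & p & r_{01} \\
q' & c & q \\
r_{10} & p' & r_{11}
\end{pmatrix},
\qquad
\partial Z =
\begin{pmatrix}
-\gamma & -a & \beta - \alpha \\
-b' & \lo_2 - \hi_2 & b \\
\alpha' - \beta' & a' & \gamma'
\end{pmatrix}
= V - U.
\]
So $Z$ is an arrow $U \to V$ with core $c$, and $V$ is a tiling by
Proposition~\ref{prop:linear}.
\end{proof}

\begin{theorem}\label{thm:graph}
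The graph $G(U,V)$ is disconnected.
\end{theorem}

\begin{proof}
Let $Z : U \to V$ be any arrow and let $c$ be its core. We compare
\eqref{eq:matrix} with $V - U$. The central entry gives
$\partial c = \hi_2 - \lo_2$, so that $c \in B_3(Q_8)$. The four entries
next to it give arrows
\[
Z_{0\st} : a \to c, \qquad
Z_{\st 1} : b \to c, \qquad
Z_{1\st} : c \to a', \qquad
Z_{\st 0} : c \to b'.
\]
By \eqref{eq:bounds}, the tiling $c$ satisfies the hypothesis of
Lemma~\ref{lem:cycle}. The number $N(Z)$ of its inversions among the six
sets in the conclusion of that lemma is thus $0$ or $6$.

Suppose that $Z$ and $Z'$ are adjacent, say $Z' - Z = \partial\sigma$. Their
cores differ by $-\partial\sigma_{\st\st}$, where $\sigma_{\st\st}$ is a
face or zero. By paragraph~\ref{par:inv}, we get $|N(Z) - N(Z')| \le 1$,
whence $N(Z) = N(Z')$. So $N$ is constant on connected components. By
Proposition~\ref{prop:lift}, it takes both values.
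\end{proof}

\section{Comparison with facial intervals}\label{sec:intervals}

\subsection{Suspensions}

We first carry Theorem~\ref{thm:graph} to other cubes and to simplices. The
maps below are chain-level relatives of the retractions of cubes onto
suspensions used by Campion~\cite{Cam}.

\begin{definition}[suspensions]
A \ndef{suspension} of degree $s \ge 0$ from $K$ to $K'$ consists of a sign
$\delta = \pm 1$ and of linear maps $\Gamma : K \to K'$ and
$\Pi : K' \to K$, of degrees $s$ and $-s$, such that:
\begin{itemize}
\item $\Gamma$ preserves positive chains and sends vertices into $B_s(K')$;
\item $\Pi$ sends each face to a face or to zero, and $\Pi\Gamma = \id$;
\item $\partial\Gamma = \delta\,\Gamma\partial$ in positive degrees, and
$\partial\Pi = \delta\,\Pi\partial$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:transfer}
Suppose that there is a suspension of degree $s$ from $K$ to $K'$. If
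$G(x,y)$ is disconnected for some $x \le y$ in $B_d(K)$, then $G(x',y')$ is
disconnected for some $x' \le y'$ in $B_{d+s}(K')$.
\end{lemma}

\begin{proof}
We claim that, for $0 \le k \le d$, there is a positive chain $h_k$ such
that $\Gamma z + h_k \in B_{k+s}(K')$ for all $z \in B_k(K)$. We take
$h_0 = 0$. Suppose that $h_{k-1}$ is given. For $z \in B_k(K)$, the chain
$\Gamma z$ is an arrow $t \to t'$, where $t$ and $t'$ are the tilings
$\Gamma\lo_{k-1} + h_{k-1}$ and $\Gamma\hi_{k-1} + h_{k-1}$, in an order
depending only on $\delta$. Let $h_k$ be the sum of an arrow
$\lo_{k+s-1} \to t$ and an arrow $t' \to \hi_{k+s-1}$. The claim then
follows from Proposition~\ref{prop:linear}.

Let $x'$ and $y'$ be the tilings $\Gamma x + h_d$ and $\Gamma y + h_d$,
ordered so that $y' - x' = \delta\,\Gamma(y-x)$. The map $\Gamma$ sends
arrows $x \to y$ to arrows $x' \to y'$, and $\Pi$ sends arrows $x' \to y'$
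to arrows $x \to y$. The latter map is surjective, and it sends adjacent
arrows to equal or adjacent ones. So $G(x',y')$ cannot be connected.
\end{proof}

\begin{proposition}\label{prop:cubes}
There are suspensions of degrees $0$ and $1$ from $Q_n$ to $Q_{n+1}$.
\end{proposition}

\begin{proof}
In degree $0$, take $\Gamma x = 0x$ and $\Pi z = z|_{[2,n+1]}$. In degree
$1$, take $\delta = -1$ and
\[
\Gamma x = \st x + 0\,\xi^0 x + 1\,\xi^1 x, \qquad
\Pi(\st w) = w, \qquad \Pi(0w) = \Pi(1w) = 0.
\]
By \eqref{eq:exp} and its image under $\tau$, we have
$\partial\Gamma x + \Gamma\partial x = e(x)(1^{n+1} - 0^{n+1})$. This gives
the conditions on $\Gamma$, and those on $\Pi$ are immediate.
\end{proof}

\begin{paragr}\label{par:simplex}
For simplices, we use two cone operators. If $x$ is a face of degree $k$ and
$u$ is greater than all its vertices, we write $x \cdot u$ for the face
obtained by appending $u$, and we extend this notation linearly. We have
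\begin{equation}\label{eq:cone}
\partial(x \cdot u) = \tilde\partial x \cdot u + (-1)^{k+1} x,
\end{equation}
where $\tilde\partial$ agrees with $\partial$ in positive degrees and sends
each vertex to the empty simplex $\smp{\,}$. The second operator is defined
by
\[
\theta\smp{v_0, \dots, v_k} =
\sum_{v_{k-1} < i < v_k} \smp{v_0, \dots, v_{k-1}, i, i+1},
\]
with $v_{-1} = -1$. Let $k \ge 1$ and $x = y \cdot v_k$, where
$y = \smp{v_0, \dots, v_{k-1}}$, and set
$A = \sum_{v_{k-1} < i < v_k} \tilde\partial y \cdot i \cdot (i+1)$. After
cancellation, we find
\[
\partial\theta x = A + (-1)^k\big(x - y \cdot (v_{k-1}+1)\big), \qquad
\theta\partial x = A - (-1)^k\, y \cdot (v_{k-1}+1).
\]
For $u > n$, the map $\Phi_u : O_n \to O_u$ given by
\[
\Phi_u x = x \cdot u + \theta x
\]
therefore commutes with $\partial$ in positive degrees. It preserves
positive chains, and it sends each vertex to an arrow $\smp 0 \to \smp u$.
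\end{paragr}

\begin{proposition}\label{prop:simplices}
There are suspensions of degrees $0$ and $1$ from $O_n$ to $O_{n+1}$ and,
for $n \ge 1$, a suspension of degree $n-1$ from $Q_n$ to $O_{2n-1}$.
\end{proposition}

\begin{proof}
All of them have $\delta = 1$. For the first one, $\Gamma$ is the inclusion
and $\Pi$ is induced by the map of vertices sending $n+1$ to $n$ and fixing
the other ones. For the second one, $\Gamma = \Phi_{n+1}$, and $\Pi$ sends
$x \cdot (n+1)$ to $x$, for $x$ a face of $O_n$, and all other faces to
zero.

We construct the last one by induction, starting from the isomorphism
$Q_1 \simeq O_1$. Let $(\Gamma, \Pi)$ be a suspension of degree $s = n-1$
from $Q_n$ to $O_{2n-1}$. For every vertex $w$ of $Q_n$, we have
$\tilde\partial\Gamma w = t_1 - t_0$, where
$(t_0, t_1) = (\lo_{s-1}, \hi_{s-1})$ if $s > 0$ and
$(t_0, t_1) = (0, \smp{\,})$ if $s = 0$. Set $u = 2n$ and $v = 2n+1$, and let
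$(u_0, u_1)$ be $(u,v)$ if $s$ is odd and $(v,u)$ if $s$ is even. For a word
$w$ of length $n$, a face $x$ of $O_{2n-1}$ and a digit $\e$, we define
\begin{align*}
\Gamma'(w\st) &= \Gamma w \cdot u \cdot v, &
\Gamma'(w\e) &= \Phi_{u_\e}\Gamma w + e(w)\,t_\e \cdot u \cdot v, \\
\Pi'(x \cdot u \cdot v) &= (\Pi x)\st, &
\Pi'(x \cdot u_\e) &= (\Pi x)\e,
\end{align*}
and we let $\Pi'$ vanish on the other faces. Then $\Gamma'$ preserves
positive chains. We have $\Pi'\Gamma' = \id$, since $t_\e$ has degree less
than $s$. If $w$ has degree $k$ and $x$ has degree $k+s$, then, by
\eqref{eq:cone},
\begin{align*}
\partial(w\st) &= (\partial w)\st + (-1)^k(w1 - w0), \\
\partial(x \cdot u \cdot v) &=
  \tilde\partial x \cdot u \cdot v + (-1)^k(x \cdot u_1 - x \cdot u_0).
\end{align*}
Together with paragraph~\ref{par:simplex}, these formulas show that $\Pi'$
commutes with $\partial$, and that $\Gamma'$ does so in positive degrees.

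It remains to see that $\Gamma'$ sends vertices to tilings. As the cube is
connected, the images of all vertices have the same boundary, and it
suffices to compare one of them with a tiling. Choose $\e$ such that
$u_\e = u$. Then $t_\e = \ell_{s-1}$, with the convention
$\ell_{-1} = \smp{\,}$. The description of $\ell_s$ in
paragraph~\ref{par:extreme} gives $\theta\ell_s = 0$. For a vertex $w$, the
chain $\Gamma'(w\e)$ thus has the same boundary as
\[
\Phi_u\ell_s + \ell_{s-1} \cdot u \cdot v =
\ell_s \cdot u + \ell_{s-1} \cdot u \cdot v.
\]
This last chain is a tiling. Indeed, its first term triangulates the cyclic
$(s{+}1)$-polytope on the vertices $0, \dots, u$ by coning from $u$ the
facets that do not contain $u$, and its second term is the cone from $v$
over the facets visible from $v$.
\end{proof}

\subsection{Failure of the conjectures}

In this subsection, we suppose $d \ge 2$.

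\begin{paragr}
The maximal cells of a zonotopal subdivision of $Z(n,d)$, or of a polytopal
subdivision of $C(n+1,d)$, are the projections of faces of $K$. Let
$F_1, \dots, F_m$ be the subcomplexes generated by these faces. No two of
them share a face of degree $d$. The tilings \ndef{refining} the subdivision
are the sums
\[
x_1 + \dots + x_m, \qquad x_i \in B_d(F_i).
\]
An interval of $B_d(K)$ is \ndef{facial} if it is the set of tilings
refining some subdivision.
\end{paragr}

\begin{lemma}\label{lem:facial}
If $[x,y]$ is facial, then $G(x,y)$ is connected.
\end{lemma}

\begin{proof}
The tiling $x$ is the sum of the least elements of the $B_d(F_i)$, and $y$
is the sum of the greatest ones. Let $\sigma : \sum z_i \to \sum z'_i$ be a
flip in $[x,y]$. The chains $z'_i - z_i$ are cycles with disjoint supports
whose sum is $\partial\sigma$. As the boundary of $\sigma$ is a sphere, only
one of them is nonzero, and $\sigma$ belongs to the corresponding $F_i$.

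By Proposition~\ref{prop:linear}, the arrows $x \to y$ are therefore the
sums $g_1 + \dots + g_m$, where $g_i$ is an arrow $\lo_d \to \hi_d$ in
$F_i$. If $F_i$ has dimension $d$, then $g_i = 0$. Otherwise, $g_i$ ranges
over $B_{d+1}(F_i)$, which has a least element and is hence connected by
flips.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $[x,y]$ be minimal for inclusion among the intervals of $B_d(K)$ whose
graph of arrows is disconnected. Then the open interval $(x,y)$ has at least
two connected components.
\end{lemma}

\begin{proof}
Let $x < z < y$. The graphs $G(x,z)$ and $G(z,y)$ are nonempty and
connected. So all sums of an arrow $x \to z$ and an arrow $z \to y$ lie in a
single component $\kappa(z)$ of $G(x,y)$. If $x < z < z' < y$, a sum of
arrows $x \to z \to z' \to y$ shows that $\kappa(z) = \kappa(z')$. The map
$\kappa$ is thus constant on the components of $(x,y)$, and it suffices to
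prove that it is surjective.

If $y$ covered $x$, every arrow $x \to y$ would be a single face, by
Proposition~\ref{prop:linear}. As such a face is determined by its boundary,
$G(x,y)$ would have only one vertex. Hence $y$ does not cover $x$, and every
arrow $g : x \to y$ is the sum of a sequence of at least two flips. If $z$
is the target of the first one, then $g$ belongs to $\kappa(z)$.
\end{proof}

\begin{theorem}\label{thm:main}
Each of the following posets contains a non-facial interval whose proper
part has at least two connected components, and hence is not contractible:
\begin{enumerate}
\item the higher Bruhat order $B(n,d)$, for $d \ge 4$ and $n \ge d+6$;
\item the higher Stasheff--Tamari order $S(n,d)$, for $d \ge 13$ and
$n \ge d+7$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:facial} and~\ref{lem:minimal}, it suffices to find an
interval whose graph of arrows is disconnected. Theorem~\ref{thm:graph}
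gives one in $B(10,4)$. Lemma~\ref{lem:transfer} and
Proposition~\ref{prop:cubes} allow us to pass from $(n,d)$ to $(n+1,d)$ and
to $(n+1,d+1)$, which proves the first assertion.

The suspension of degree $9$ from $Q_{10}$ to $O_{19}$ of
Proposition~\ref{prop:simplices} then gives such an interval in
$B_{13}(O_{19})$, that is, in $S(20,13)$. The other two suspensions of that
proposition yield the second assertion.
\end{proof}

\begin{remark}
In $B(10,4)$, the non-facial interval is obtained by minimality inside the
explicit interval $[U,V]$, and we do not determine the homotopy types of its
components. We do not claim that the bounds of the theorem are optimal. In
view of \cite{Bjo,McC,Pol}, the cases of Reiner's conjecture that remain
undecided all have $d = 3$ or $n - d \in \{4,5\}$.
\end{remark}

\begin{thebibliography}{Ram97b}

\bibitem[ALM23]{ALM}
D.~Ara, Y.~Lafont and F.~M\'etayer,
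\emph{Orientals as free algebras},
Higher Structures \textbf{7} (2023).

\bibitem[AM15]{AM}
D.~Ara and G.~Maltsiniotis,
\emph{The homotopy type of the $\infty$-category associated to a simplicial
complex}, arXiv:1503.02720.

\bibitem[Bj\"o84]{Bjo}
A.~Bj\"orner,
\emph{Orderings of Coxeter groups},
in Combinatorics and algebra, Contemp. Math. \textbf{34} (1984), 175--195.

\bibitem[Cam22]{Cam}
T.~Campion,
\emph{Cubes are dense in $(\infty,\infty)$-categories}, preprint, 2022.

\bibitem[ER96]{ER}
P.~H.~Edelman and V.~Reiner,
\emph{The higher Stasheff--Tamari posets},
Mathematika \textbf{43} (1996), 127--154.

\bibitem[ERR00]{ERR}
P.~H.~Edelman, J.~Rambau and V.~Reiner,
\emph{On subdivision posets of cyclic polytopes},
European J. Combin. \textbf{21} (2000), 85--101.

\bibitem[KV91]{KV}
M.~M.~Kapranov and V.~A.~Voevodsky,
\emph{Combinatorial-geometric aspects of polycategory theory: pasting
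schemes and higher Bruhat orders (list of results)},
Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{32} (1991),
11--27.

\bibitem[McC18]{McC}
T.~McConville,
\emph{Homotopy type of intervals of the second higher Bruhat orders},
Order \textbf{35} (2018).

\bibitem[MS89]{MS}
Yu.~I.~Manin and V.~V.~Schechtman,
\emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat
orders}, in Algebraic number theory, Adv. Stud. Pure Math. \textbf{17}
(1989), 289--308.

\bibitem[Pol26]{Pol}
D.~Poliakova,
\emph{Homotopy types of intervals in corank-three higher Bruhat orders},
arXiv:2607.21420.

\bibitem[Ram97a]{RamSusp}
J.~Rambau,
\emph{A suspension lemma for bounded posets},
J. Combin. Theory Ser. A \textbf{80} (1997), 374--379.

\bibitem[Ram97b]{Ram}
J.~Rambau,
\emph{Triangulations of cyclic polytopes and higher Bruhat orders},
Mathematika \textbf{44} (1997), 162--194.

\bibitem[Rei99]{Rei}
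V.~Reiner,
\emph{The generalized Baues problem},
Math. Sci. Res. Inst. Publ. \textbf{38} (1999), 293--336.

\bibitem[RR12]{RR}
J.~Rambau and V.~Reiner,
\emph{A survey of the higher Stasheff--Tamari orders},
in Associahedra, Tamari lattices and related structures, Progr. Math.
\textbf{299} (2012), 351--390.

\bibitem[Ste04]{Ste}
R.~Steiner,
\emph{Omega-categories and chain complexes},
Homology Homotopy Appl. \textbf{6} (2004), 175--200.

\bibitem[Tho02]{Tho}
H.~Thomas,
\emph{Maps between higher Bruhat orders and higher Stasheff--Tamari posets},
arXiv:math/0212097.

\bibitem[Wil23]{Wil}
N.~J.~Williams,
\emph{The first higher Stasheff--Tamari orders are quotients of the higher
Bruhat orders}, Electron. J. Combin. \textbf{30} (2023), Paper 1.29.

\bibitem[Zie93]{Zie}
G.~M.~Ziegler,
\emph{Higher Bruhat orders and cyclic hyperplane arrangements},
Topology \textbf{32} (1993), 259--279.

\end{thebibliography}

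\end{document}
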